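# Energy dynamics in Sinai landscapes with stable disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the potential energy $W(t)$ lost by a particle diffusing in a one-dimensional random landscape that is attracted to a non-monotone strictly stable process, of any index $0<\alpha\le2$ and any asymmetry. We prove that $w=W(t)/(T\ln t)$ has a limit distribution, and we compute it in terms of Beta laws and Tricomi's function. The density is analytic except at $w=1$, where it has a one-sided singularity $(1-w)^\alpha$. The jump of the second derivative found by Monthus and Le Doussal is the case $\alpha=2$. The exponent and amplitude of the singularity determine the stable landscape up to a reflection and a change of scale. For $\alpha=2$ we also obtain all multi-time distributions of the energy on the full line, and its two-time correlation in closed form.

## I. Introduction

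A glass that relaxes by thermal activation keeps losing energy as it finds deeper states, and the amount lost differs from sample to sample. Few models allow these fluctuations to be computed. One is the Sinai model [1,2] of a particle in a one-dimensional potential $U(x)$ with independent increments. At time $t$ the particle lies at the bottom of a valley of depth at least $T\ln t$, a picture that the real space renormalization group (RSRG) turns into exact results [3].

Monthus and Le Doussal [4] applied this method to the energy loss

$$W(t)=U(x(0))-U(x(t)),\qquad w=\frac{W(t)}{T\ln t}.\tag{1}$$

For a Brownian landscape they obtained the limit density

$$D(w)=4-2w-4e^{-w}\quad(w<1),\qquad D(w)=(2e-4)e^{-w}\quad(w>1),\tag{2}$$

whose second derivative jumps at $w=1$. They proposed this singularity as a signature of an infinite disorder fixed point, and asked whether other such fixed points display one. They also found the two-time law of the energy, but only in the presence of a reflecting wall.

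Heavy-tailed random forces provide a two-parameter family of other fixed points, the stable landscapes. Localization still holds in them [5,6]. Kesten's law for the position [7] was extended to symmetric stable landscapes by Tanaka [8], and to landscapes with jumps of one sign by Cheliotis [9], who also found the depth of the valley on a half-line in that case. The shape of the valley was studied by Diel and Voisin [10]. A recent extension of the RSRG [11] treats landscapes generated by diffusions and nearest-neighbour walks. We know of no computation of the full-line energy distribution for a stable landscape with jumps.

The purpose of this paper is to give this distribution for every non-monotone strictly stable landscape. The result is Eq. (19). It answers the question of Ref. [4] for the whole family. If $\alpha$ is the index and $\rho$ the probability of a positive increment, then

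$$D(w)=D_{\rm reg}(w)-\frac{2}{\alpha\,B(\alpha\rho,\alpha(1-\rho))^2}\,(1-w)_+^{\alpha}\,\big[1+O(1-w)\big],\tag{3}$$

where $D_{\rm reg}$ is analytic for $w>0$ and $B$ is Euler's Beta function. A singularity is always present at $w=1$, and there is none at any other $w>0$. Its order measures the index of the disorder.

We work with the exit of the landscape from an energy window, instead of solving RSRG equations. This gives the distribution in Section II, and its singularity, mean and tail in Section III. In Section IV the same method solves the aging of the energy on the full line for $\alpha=2$. Appendix A proves convergence for the actual diffusion, and Appendix B contains the properties of Tricomi's function that we need.

## II. Distribution of energy

In this section we express the limit of $w$ through two independent half-landscapes and compute its law.

### A. Recall of the effective dynamics

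The particle starts at $0$ and has generator $Te^{U/T}\partial_xe^{-U/T}\partial_x$, with $T>0$ fixed. The landscape, with $U(0)=0$, is either a Lévy process on the line or a two-sided random walk with i.i.d. steps, held constant on each $[n,n+1)$. We assume that for some regularly varying $L$,

$$U(L(h)\,y)/h\ \Longrightarrow\ S(y)\qquad(h\to\infty)\tag{4}$$

in the local Skorokhod topology, where $S$ is strictly stable of index $\alpha$ and is not monotone. With $\rho=\mathbb P(S(1)>0)$, we set

$$a=\alpha\rho,\qquad b=\alpha(1-\rho),\qquad B=\frac{\Gamma(a)\Gamma(b)}{\Gamma(\alpha)}.\tag{5}$$

The pair $(a,b)$ ranges over $(0,1]^2$. There are no downward jumps when $b=1$ and no upward jumps when $a=1$.

The half-landscapes $Z_+(y)=S(y)$ and $Z_-(y)=S((-y)-)$, $y\ge0$, are independent. Passing from one to the other exchanges $a$ and $b$. Each enters both half-lines immediately. It is therefore continuous at its local extrema, and its local minima have distinct values ([9], Lemma 3).

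Fix a scale $h$ and a half-landscape $Z$. Let $\tau$ be the first point where $Z$ has risen more than $h$ above its running minimum. Let $m$ be the location of the minimum on $[0,\tau]$, and put

$$H=-Z(m),\qquad M=\sup_{[0,m]}Z,\qquad \xi=\min(H,\,h-M).\tag{6}$$

Kesten's rule [7,10] selects the side with the larger $\xi$. The corresponding energy is

$$w_h=H_+\ \text{ if }\xi_+>\xi_-,\qquad w_h=H_-\ \text{ otherwise}.\tag{7}$$

Appendix A proves that, under the joint law of the landscape and the thermal noise,

$$\Big(\frac{W(t^{h})}{T\ln t}\Big)_{h>0}\ \Longrightarrow\ (w_h)_{h>0}\qquad(t\to\infty)\tag{8}$$

in the sense of finite-dimensional distributions. Since $w_h$ has the law of $hw_1$, we take $h=1$ until Section IV.

### B. Exit from an energy window

Consider $Z=Z_+$ and $0<x<1$. Let $\theta$ be the exit point of $Z$ from the window $[-x,1-x]$, and let $A_x$ be the event that it leaves through the bottom. Then

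$$\{\xi>x\}\subset A_x\subset\{\xi\ge x\}.\tag{9}$$

Indeed, $\xi>x$ means that $Z$ reaches $-H<-x$ while staying below $1-x$. Conversely, on $A_x$ no rise larger than $1$ occurs up to $\theta$, so $H\ge x$. Between $\theta$ and $\tau$ the path stays within $1$ of its running minimum, so $M\le1-x$.

On $A_x$ the point $\theta$ is a running minimum. By the strong Markov property, $H=-Z(\theta)+H'$ with $H'$ an independent copy of $H$. Hence

$$\mathbb E[e^{-\lambda H};A_x]=R_\lambda(x)\,\hat g(\lambda),\qquad R_\lambda(x)=\mathbb E[e^{\lambda Z(\theta)};A_x],\qquad \hat g(\lambda)=\mathbb E\,e^{-\lambda H}.\tag{10}$$

We use the classical solution of the two-sided exit problem, due to Rogozin [12] and, for jumps of one sign, to Port [13]; see also [14]. For $b<1$, the undershoot $y=-x-Z(\theta)$ on $A_x$ has density

$$\frac{\sin\pi b}{\pi}\;\frac{x^b(1-x)^a}{y^b(1+y)^a(x+y)},\qquad y>0.\tag{11}$$

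For $b=1$ the undershoot is zero and $\mathbb P(A_x)=(1-x)^a$.

Let $\psi(\lambda)=\Psi(-b,1-\alpha;\lambda)$ be Tricomi's confluent hypergeometric function [15]. It equals $a+\lambda$ for $b=1$, and for $b<1$

$$\psi(\lambda)=\frac{\Gamma(\alpha)}{\Gamma(a)}+\frac{b}{\Gamma(1-b)}\int_0^\infty\frac{1-e^{-\lambda y}}{y^{1+b}(1+y)^{a}}\,dy.\tag{12}$$

It satisfies Kummer's equation

$$\lambda\psi''+(1-\alpha-\lambda)\psi'+b\psi=0.\tag{13}$$

Differentiating $R_\lambda$ in $\lambda$ cancels the factor $x+y$ in (11). For every $b\le1$ this gives

$$\partial_\lambda R_\lambda(x)=-\frac{\psi'(\lambda)}{\Gamma(1+b)}\,x^b(1-x)^ae^{-\lambda x}.\tag{14}$$

We claim that

$$R_\lambda(x)=\frac1{\Gamma(1+b)}\int_x^1y^{b-1}(1-y)^{a-1}e^{-\lambda y}\big[b\psi(\lambda)-y\lambda\psi'(\lambda)\big]\,dy.\tag{15}$$

By (13), the $\lambda$-derivative of the integrand is

$$\psi'\,y^{b-1}(1-y)^{a-1}e^{-\lambda y}\big[b-(\alpha+\lambda)y+\lambda y^2\big]=\psi'\,\partial_y\big[y^b(1-y)^ae^{-\lambda y}\big].$$

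The right side of (15) thus satisfies (14). Both sides vanish as $\lambda\to\infty$, which proves the claim.

Letting $\lambda\to0$ shows that $\mathbb P(A_x)$ is continuous in $x$, so the three events in (9) agree almost surely. It also shows that $\xi$ has the Beta density

$$p(x)=x^{b-1}(1-x)^{a-1}/B .$$

### C. Joint distribution on one half-line

To determine $\hat g$ we let $x\to0$, a device related to Kyprianou's treatment of reflected stable processes [16]. Since $Z$ becomes negative immediately, $R_\lambda(0^+)=1$. Then (10) and (15) give

$$\mathbb E[e^{-\lambda H};A_x^c]=\hat g(\lambda)\,[1-R_\lambda(x)]\sim\hat g(\lambda)\,\frac{\psi(\lambda)}{\Gamma(1+b)}\,x^b .$$

We now estimate the left side directly. The event $A_x^c$ contains the event that $Z$ leaves $[-x,1]$ through the top, and on the latter $H\le x$. By scaling, the two events have probabilities $\int_0^xp$ and $\int_0^{x/(1+x)}p$. Both are equivalent to $x^b/(bB)=\psi(0)x^b/\Gamma(1+b)$, and so is the left side. Therefore

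$$\hat g(\lambda)=\psi(0)/\psi(\lambda).\tag{16}$$

For $a=1$ this equals $\Gamma(\alpha)e^{-\lambda}/\int_\lambda^\infty u^{\alpha-1}e^{-u}du$, in agreement with Proposition 1 of Ref. [9].

Differentiating (10) in $x$ now gives

$$\mathbb E[e^{-\lambda H};\xi\in dx]=p(x)\,e^{-\lambda x}\big[1-x+x\,\hat q(\lambda)\big]\,dx,\qquad \hat q(\lambda)=1-\frac{\lambda\psi'(\lambda)}{b\,\psi(\lambda)}.\tag{17}$$

Appendix B shows that $\hat q$ is the Laplace transform of the probability density

$$q(y)=\frac1{\Gamma(a)\Gamma(1-b)}\int_0^\infty\frac{u^{\alpha}\,e^{-u(1+y)}}{|\psi(-u+i0)|^2}\,du\quad(b<1),\qquad q(y)=ae^{-ay}\quad(b=1).\tag{18}$$

Equation (17) has a simple reading. Given $\xi=x$, the depth $H$ equals $x$ with probability $1-x$. Otherwise it equals $x$ plus a variable of density $q$, and this density does not depend on $x$.

### D. Distribution of energy on the full line

Write $p_+=p$ and $q_+=q$, and define $p_-,q_-$ by exchanging $a$ and $b$. Let $\Pi_\pm(x)=\int_0^xp_\pm$. Given $\xi_\pm=x$, the side $\pm$ is selected with probability $\Pi_\mp(x)$, independently of $H_\pm$.

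**Limit law.** *Under assumption (4), $W(t)/(T\ln t)$ converges in distribution to the law with density*

$$\boxed{\;D(w)=\sum_\pm\Big[\mathbf 1_{w<1}\,(1-w)\,p_\pm(w)\,\Pi_\mp(w)+\int_0^{\min(w,1)}x\,p_\pm(x)\,\Pi_\mp(x)\,q_\pm(w-x)\,dx\Big]\;}\tag{19}$$

*on $w>0$.*

For $a=b=1$ we have $p_\pm=1$, $\Pi_\pm(x)=x$ and $q_\pm(y)=e^{-y}$. Then

$$D(w)=2w(1-w)_++2\int_0^{\min(w,1)}x^2e^{x-w}\,dx,$$

which is exactly (2).

## III. Properties of the distribution

### A. Nonanalyticity at $w=1$

We use three facts proved in Appendix B:

* $q_\pm$ extends analytically to $\operatorname{Re}y>-1$;
* $q_+(0)=a$ and $q_-(0)=b$;
* the density $g_\pm$ of $H_\pm$ is analytic for $w>0$.

If $\Pi_\mp$ is replaced by $1$, the bracket in (19) becomes $g_\pm(w)$. We therefore write $\Pi_\mp=1-\bar\Pi_\mp$. For $w<1$ we also write the integral containing $\bar\Pi_\mp$ as $\int_0^1-\int_w^1$, which is allowed because $w-x>-1$. This gives

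$$D(w)=D_{\rm reg}(w)-\mathbf 1_{w<1}\,[\Sigma_+(w)+\Sigma_-(w)],\tag{20}$$

where

$$D_{\rm reg}(w)=\sum_\pm\Big[g_\pm(w)-\int_0^1x\,p_\pm(x)\bar\Pi_\mp(x)\,q_\pm(w-x)\,dx\Big],$$

$$\Sigma_\pm(w)=(1-w)\,p_\pm(w)\bar\Pi_\mp(w)-\int_w^1x\,p_\pm(x)\bar\Pi_\mp(x)\,q_\pm(w-x)\,dx .$$

The function $D_{\rm reg}$ is analytic for all $w>0$.

Next, $p_+(x)\bar\Pi_-(x)=(1-x)^{\alpha-1}\chi(x)$, where $\chi$ is analytic in the disc $|1-x|<1$ and $\chi(1)=1/(bB^2)$. With $x_u=w+(1-w)u$,

$$\frac{\Sigma_+(w)}{(1-w)^\alpha}=\chi(w)-\int_0^1(1-u)^{\alpha-1}\,x_u\,\chi(x_u)\,q_+\big(-(1-w)u\big)\,du.\tag{21}$$

The right side is analytic in $|1-w|<1$. Its value at $w=1$ is

$$\frac1{bB^2}\Big(1-\frac a\alpha\Big)=\frac1{\alpha B^2}.$$

This is symmetric in $a$ and $b$, so $\Sigma_-$ contributes the same amount.

**Singularity.** *The density $D$ is continuous on $(0,\infty)$, and analytic on $(0,1)$ and on $(1,\infty)$. It is never analytic at $w=1$, where it has the form (3).*

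For $\alpha<1$ the slope is infinite on the left of $w=1$. For $\alpha=1$ there is a corner; in the symmetric Cauchy landscape the slope drops by $2/\pi^2$. For $1<\alpha<2$ the slope is continuous and the curvature diverges on the left. For $\alpha=2$ the singular term is $-(1-w)_+^2$, as one also finds from (2).

The calculation shows where the singularity comes from. Each half-line alone gives an analytic density. The singular term arises when both sides compete with $\xi_\pm$ close to $1$, and the probability that both lie within $\epsilon$ of $1$ is of order $\epsilon^a\epsilon^b=\epsilon^\alpha$.

The singularity also identifies the fixed point. Its exponent gives $\alpha$, and its amplitude then gives $B(a,\alpha-a)$. The logarithm of this function is strictly convex in $a$ and symmetric about $\alpha/2$. It therefore determines $\{a,b\}$, that is, the law of $S$ up to a reflection and a change of scale.

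### B. Mean energy and tail

Let $P_\pm=\int_0^1p_\pm\Pi_\mp$ be the probability that the side $\pm$ is selected, and set $c_\pm=\alpha\int_0^1x\,p_\pm\Pi_\mp\,dx$. Since $(\alpha x-b)p_+=-\partial_x[x(1-x)p_+]$, an integration by parts gives

$$c_+=bP_++\frac{B(\alpha,\alpha)}{B^2},\qquad c_-=aP_-+\frac{B(\alpha,\alpha)}{B^2}.\tag{22}$$

For $\alpha>1$, Eq. (12) gives $\psi'(0)=b\Gamma(\alpha-1)/\Gamma(a)$, which also holds for $b=1$. Both $q_\pm$ thus have mean $1/(\alpha-1)$. By (17), $\mathbb E[H\mid\xi]=\alpha\xi/(\alpha-1)$, and the mean of the limit law is

$$\mathbb E\,w_1=\frac{c_++c_-}{\alpha-1}.\tag{23}$$

For $\alpha=2$ this is $4/3$, as found in Ref. [4].

For $b<1$, the small-$u$ behaviour in (18) gives $q(y)\sim\alpha B\,\pi^{-1}\sin(\pi b)\,y^{-1-\alpha}$. For every $\alpha<2$, Eq. (19) then yields

$$D(w)\sim\frac B\pi\,\big(c_+\sin\pi b+c_-\sin\pi a\big)\,w^{-1-\alpha}\qquad(w\to\infty).\tag{24}$$

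In particular, the mean is infinite for $\alpha\le1$.

## IV. Aging of the energy on the full line

In this section $\alpha=2$, so that $S$ is Brownian. The aging of the position was computed in Ref. [3], and the probability of remaining in the same valley was proved in Ref. [17] by a Brownian exit argument. The evolution of the barrier containing the origin was analysed in Refs. [3,18]. Here we determine the law of the whole energy process $(w_h)$.

### A. The two ends of the renormalized bond

Let $v_h$ be the quantity (7) for the landscape $-S$. Changing $S$ to $-S$ exchanges the two ends of each window, so it sends $\xi$ to $h-\xi$ and selects the other side. Thus $-w_h$ and $v_h$ are the energies at the two ends of the renormalized bond containing the origin [3,19].

By (16), $H$ is exponential with mean $h$. Let $\mathcal E,\mathcal E'$ denote independent unit exponentials. The argument leading to (10) shows that if the two half-landscapes leave $[-x,h-x]$ through opposite ends, then

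$$w_h=x+h\mathcal E,\qquad v_h=h-x+h\mathcal E'.\tag{25}$$

Fix $h'<h$, and write

$$w'=w_{h'},\qquad v'=v_{h'},\qquad F=w'+v',\qquad z=F-h'.$$

By reflection symmetry we may suppose that the right side is selected at scale $h'$. Stop $Z_+$ at its first rise by $h'$, and stop $Z_-$ at its first fall by $h'$. With $\xi'_\pm$ the variables (6) at scale $h'$, the stopped paths have ranges

$$[-w',\,h'-\xi'_+]\qquad\text{and}\qquad[-\xi'_-,\,v'].$$

Both ranges lie in $[-w',v']$, because $\xi'_-<\xi'_+\le w'$ and $h'-\xi'_-\le v'$.

The stopped paths determine $\xi'_\pm$, since $-\xi'$ is the running minimum when the range first reaches $h'$. They also determine $(w_k,v_k)$ for all $k\le h'$, since the bonds containing the origin are nested. By the strong Markov property, their continuations are independent Brownian motions, started at heights $h'$ and $z$ above the level $-w'$.

We compute the conditional transform

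$$\mathcal T(\mu,\nu)=\mathbb E\big[e^{-\mu\Delta w-\nu\Delta v}\,\big|\,\text{stopped paths}\big],\qquad \Delta w=w_h-w',\quad\Delta v=v_h-v'.$$

### B. Case $F\ge h$

Choose $x$ in $[h-v',w']\cap(\xi'_-,\,h-h'+\xi'_+)$, which is nonempty by the inequalities above. The stopped $Z_+$ has already reached the bottom of $[-x,h-x]$ without touching the top, and the stopped $Z_-$ has done the opposite. The right side therefore stays selected, and $\Delta w,\Delta v$ are independent.

The continuation of $Z_+$ reaches $h-w'$ before $-w'$ with probability $h'/h$, and then $\Delta w=0$. Otherwise $\Delta w=h\mathcal E$. The same holds for $\Delta v$, so

$$\mathcal T(\mu,\nu)=\frac{(1+\mu h')(1+\nu h')}{(1+\mu h)(1+\nu h)}.\tag{26}$$

### C. Case $F<h$

Put $Y=h-F$. The windows $I_y=[-w'-y,\,h-w'-y]$, $0\le y\le Y$, contain both stopped paths. The continuations leave $I_y$ through the top with probabilities

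$$\frac{h'+y}h\quad(\text{right}),\qquad\frac{z+y}h\quad(\text{left}).\tag{27}$$

They leave through opposite ends with probability $\Lambda(y)/h^2$, where

$$\Lambda(y)=(z+y)(z+Y-y)+(h'+y)(h'+Y-y).\tag{28}$$

There are four disjoint possibilities.

(i) *Both leave $I_0$ through the top.* This has probability $h'z/h^2$. At scale $h$ we then have $H_+=\xi_+=w'>\xi_-$, so $\Delta w=0$ and $\Delta v=Y+h\mathcal E'$.

(ii) *Both leave $I_Y$ through the bottom.* This is the mirror image of (i). It has probability $h'z/h^2$, with $\Delta v=0$ and $\Delta w=Y+h\mathcal E$.

(iii) *They leave $I_Y$ through opposite ends.* This has probability $\Lambda(Y)/h^2$. By (25), $\Delta w=Y+h\mathcal E$ and $\Delta v=h\mathcal E'$.

(iv) *At scale $h$, $\max(\xi_+,\xi_-)=w'+y$ with $0<y<Y$.* On the right side, (27) gives

$$\mathbb E\big[e^{-\mu(H_+-w')};\,\xi_+>w'+y\big]=\frac{z+Y-y}{h}\,\frac{e^{-\mu y}}{1+\mu h}.$$

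Minus its $y$-derivative is $[1+\mu(z+Y-y)]\,e^{-\mu y}/[h(1+\mu h)]$. Independently, the left side leaves $I_y$ through the top with probability $(z+y)/h$, and then $\Delta v=Y-y+h\mathcal E'$. The term in which the left side is selected follows by exchanging $z$ and $h'$.

Adding the four contributions, we obtain

$$\begin{aligned}h^2(1+\mu h)(1+\nu h)\,\mathcal T(\mu,\nu)={}&h'z\big[(1+\mu h)e^{-\nu Y}+(1+\nu h)e^{-\mu Y}\big]+\Lambda(Y)\,e^{-\mu Y}\\&+\int_0^Y\big[F+2y+\mu\Lambda(y)\big]\,e^{-\mu y-\nu(Y-y)}\,dy .\end{aligned}\tag{29}$$

At $\mu=\nu=0$ the right side is $(F+Y)^2=h^2$, as required. The same argument with no stopped paths, that is with $h'=z=0$, gives the one-time law

$$\mathbb E\,e^{-\mu w_1-\nu v_1}=\frac{2}{(1+\mu)(1+\nu)}\int_0^1y\,[1+\mu(1-y)]\,e^{-\mu y-\nu(1-y)}\,dy.\tag{30}$$

**Multi-time law.** *For $\alpha=2$ the pair $(w_h,v_h)$ is a Markov process, with one-time law (30) up to scaling and with transition law (26), (29). By (8), these formulas determine the joint limit law of the energy at any finite number of times.*

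### D. Two-time correlation

Take $h'=1$ and $h=r>1$, so that $r$ is the ratio of the logarithms of the two times. Setting $\mu=\nu$ in (30) shows that $z$ has density $(1+2z)e^{-z}/3$, as in Refs. [3,18]. As a check on the transition law,

$$\mathbb P(\Delta w=0)=\frac{\mathbb P(F\ge r)}r+\frac{\mathbb E[z;F<r]}{r^2}=\frac{5-2e^{1-r}}{3r^2},$$

which is the aging function of Refs. [3,17].

Differentiating (26) and (29) at $\mu=\nu=0$ gives $\mathbb E[\Delta w\mid w',v']=r-1$ for $F\ge r$, and

$$\mathbb E[\Delta w\mid w',v']=\frac{4r}3-\frac F2+\frac{F^3/6-F(F-1)}{r^2}\qquad(F<r).\tag{31}$$

The symmetry $S\to-S$ gives $\mathbb E[w'\mid F]=F/2$. The first four moments of $F$ are $8/3$, $9$, $38$ and $587/3$. If (31) held for all $F$, we would therefore have

$$\mathbb E[w'\Delta w]=\frac{16r}9-\frac94+\frac{65}{36r^2}.$$

For $F=r+u>r$, expression (31) exceeds the true value $r-1$ by $k(u)/r^2$, where

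$$k(u)=r+(1-2r)u+(r-2)u^2/2+u^3/6 .$$

The integrals $\int_0^\infty u^nk(u)e^{-u}du$ equal $0$, $0$ and $2r+2$ for $n=0,1,2$. The weight of $k$ is $F(2F-1)e^{1-F}/6$, so we must subtract $2(r+1)e^{1-r}/(3r^2)$. Finally, (2) gives $\mathbb E\,w_1^2=17/6$ and $\mathbb E\,w_1=4/3$. Restoring the scale, the covariance of the limit process is

$$\boxed{\;\operatorname{Cov}(w_{h'},w_h)=h'^2\Big[\frac7{12}+\frac{65}{36\,r^2}-\frac{2(r+1)}{3r^2}\,e^{1-r}\Big],\qquad r=\frac h{h'}\ge1 .\;}\tag{32}$$

With a reflecting wall the covariance equals $h'^2$ for every $r$ [4]. On the full line it passes from $\frac{19}{18}h'^2$ at $r=1$ to $\frac7{12}h'^2$ as $r\to\infty$. An early energy loss is thus negatively correlated with the loss accumulated over a much longer time.

## Appendix A: Convergence of the energy

We prove (8). The argument is a version of the localization method of Refs. [2,5,6], included so that every landscape satisfying (4) is covered.

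Put $L=L(T\ln t)$ and $U_t(y)=U(Ly)/(T\ln t)$. The process $x(\cdot)/L$ has scale and speed measures

$$\mathfrak s(dy)=t^{U_t(y)}dy,\qquad\mathfrak m(dy)=T^{-1}L^2\,t^{-U_t(y)}dy,$$

and $L=t^{o(1)}$. Along any sequence $t\to\infty$, Skorokhod's representation lets us assume that $U_t\to S$ almost surely. If the endpoints of a compact interval $I$ are continuity points of $S$, then

$$\int_It^{\pm U_t}dy=t^{\,\sup_I(\pm S)+o(1)},$$

and the largest rise of $U_t$ on $I$ converges to that of $S$.

Take $h=1$ and suppose that $\xi_+>\xi_-$; the other case is symmetric. Let $m,H,M$ refer to the right side. The depth $H$ is monotone in the scale and self-similar, so it is almost surely continuous at scale $1$. Hence the largest rise of $S$ on $[0,m]$ is strictly less than $1$.

Choose $x\in(\xi_-,\xi_+)$. By (9), $Z_-$ leaves $[-x,1-x]$ through the top. Choose a continuity point $y_-<0$ just beyond this exit, and a suitable continuity point $y_+$ just beyond $\tau$. Then $m$ is the unique minimum of $S$ on $[y_-,y_+]$, and

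$$S(y_\pm)>1-H,\qquad S(y_-)>M,\qquad M-\inf_{[y_-,0]}S<1.\tag{A1}$$

*Reaching the bottom.* The probability of hitting $y_-$ before $m$ is

$$\frac{\mathfrak s([0,m])}{\mathfrak s([y_-,m])}\le t^{M-S(y_-)+o(1)}\to0 .$$

By the Green function formula, the mean exit time from $(y_-,m)$ is at most

$$\int_{y_-}^m\mathfrak m(dy)\,\mathfrak s([\max(y,0),m]).$$

This is at most $t^{1-\epsilon}$ for some $\epsilon>0$, by (A1) for $y<0$ and by the bound on the largest rise for $y>0$. With probability tending to one, the particle reaches $m$ before time $t$.

*Staying in the valley.* Consider the diffusion $\tilde x$ reflected at $y_\pm$, and let $\sigma$ be its hitting time of $y_+$. The function $\phi(y)=\mathbb E_y\,e^{-\sigma/t}$ is increasing and solves $\frac d{d\mathfrak m}\frac d{d\mathfrak s}\phi=\phi/t$. Therefore

$$1=\phi(y_+)\ge\frac{\phi(m)}t\int_m^{y_+}\mathfrak s(dy)\,\mathfrak m([m,y])\ge\phi(m)\,t^{S(y_+)+H-1+o(1)} .$$

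By (A1), $\mathbb P_m(\sigma\le t)\le e\,\phi(m)\to0$. The same holds for $y_-$. So the reflection can be ignored up to time $t$.

*Concentration.* The diffusion $\tilde x$ is stochastically monotone and leaves $\mathfrak m$ invariant. Compare the start at $m$ with a start drawn from $\mathfrak m$ restricted to $[m,m+\delta]$. For every time $u$,

$$\mathbb P_m(\tilde x(u)>m+\delta)\le\frac{\mathfrak m([m+\delta,y_+])}{\mathfrak m([m,m+\delta])}\to0 ,$$

because $m$ is the unique minimum. The same bound holds on the left of $m$.

By the strong Markov property at the hitting time of $m$, we conclude that $x(t)/L\to m$ in probability. Since $S$ is continuous at $m$, the convergence $U_t\to S$ gives

$$\frac{W(t)}{T\ln t}=-U_t(x(t)/L)\to H=w_1 .$$

For the time $t^h$, the proof applies to the same $U_t$ with $1$ replaced by $h$. Convergence in probability holds jointly for finitely many values of $h$, which proves (8).

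## Appendix B: Properties of Tricomi's function

For $b=1$ we have $g(y)=q(y)=ae^{-ay}$ and there is nothing to prove, so let $b<1$. Representations of the kind (B2) below are due to Ismail and Kelker [20]. We derive the one required here, in which the first parameter of $\Psi$ is negative.

We use the standard behaviour of $\psi$, uniformly in $|\arg\zeta|\le\pi$ [15]. At infinity, $\psi(\zeta)=\zeta^b[1+ab/\zeta+O(\zeta^{-2})]$, and this expansion may be differentiated. At the origin, $\psi(\zeta)\to\psi(0)$ and $\zeta\psi'(\zeta)\to0$.

The function $y^{-1-b}(1+y)^{-a}$ is the Laplace transform of

$$\kappa(u)=\frac1{\Gamma(a)\Gamma(1+b)}\int_0^u(u-s)^b\,s^{a-1}e^{-s}\,ds>0 .$$

Here $\kappa'(u)\sim u^{\alpha-1}/\Gamma(\alpha)$ as $u\to0$, and $\kappa(u)=O(u^b)$ at infinity. With $c=b/\Gamma(1-b)$, Eq. (12) becomes

$$\psi(\zeta)=\psi(0)+c\int_0^\infty\Big(\frac1u-\frac1{u+\zeta}\Big)\kappa(u)\,du.\tag{B1}$$

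Thus $\psi$ is positive on $[0,\infty)$ and has positive imaginary part in the upper half-plane. Its boundary value $f(u)=\psi(-u+i0)$ satisfies $\operatorname{Im}f=\pi c\,\kappa>0$. So $\psi$ has no zero in the cut plane or on the edges of the cut.

By (13), $uf''+(1-\alpha+u)f'-bf=0$. The Wronskian of $f$ and $\bar f$ is therefore proportional to $u^{\alpha-1}e^{-u}$. As $u\to0$ we have $\operatorname{Im}(f'\bar f)\sim\pi c\,\psi(0)\,\kappa'(u)$, which fixes the constant:

$$\operatorname{Im}(f'\bar f)=\frac{\pi b}{\Gamma(a)\Gamma(1-b)}\,u^{\alpha-1}e^{-u}.$$

Apply Cauchy's formula to $\psi'/\psi$ on a keyhole contour around the negative axis. The small and large circles do not contribute, and we obtain

$$\frac{\psi'(\lambda)}{b\,\psi(\lambda)}=\int_0^\infty\frac{n(u)\,du}{u+\lambda},\qquad n(u)=\frac{u^{\alpha-1}e^{-u}}{\Gamma(a)\Gamma(1-b)\,|f(u)|^2}.\tag{B2}$$

Since $\lambda\psi'/(b\psi)\to1$ at infinity, $n$ is a probability density. It follows that

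$$\hat q(\lambda)=\int_0^\infty\frac{u}{u+\lambda}\,n(u)\,du .$$

This is the Laplace transform of the mixture of exponential densities (18).

Because $|f(u)|\sim u^b$ at infinity, the integral (18) is analytic for $\operatorname{Re}y>-1$. The expansion of $\psi$ at infinity gives $q(0)=\lim_{\lambda\to\infty}\lambda\hat q(\lambda)=a$.

Finally, the same contour applied to $\hat g=\psi(0)/\psi$ gives

$$g(w)=c\,\psi(0)\int_0^\infty e^{-uw}\,\frac{\kappa(u)}{|f(u)|^2}\,du ,$$

which is analytic for $\operatorname{Re}w>0$. This proves the three facts used in Section III A.
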